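\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Sharp inequalities for Poisson transforms in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the norm and all maximizing functions of the Poisson transform from
$L^p(\R P^{n-1})$ to $L^q(SL(n,\R)/SO(n))$, for every $n$ and all finite
exponents for which the transform is bounded. We also classify the bounded
nonnegative solutions of the Euler--Lagrange equation.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $1<p<\infty$, $p'=\frac p{p-1}$, and let $\mathbb H^2$ be the unit disk
with the hyperbolic metric. For $q>\max\{p,p'\}$ the Poisson transform
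\[
u(x)=\int_{S^1}\left(\frac{1-|x|^2}{|x-\xi|^2}\right)^{1/p'}f(\xi)\,d\xi
\]
satisfies
\begin{equation}\label{eq1.1}
\|u\|_{L^q(\mathbb H^2)}\le c(p,q)\|f\|_{L^p(S^1)}.
\end{equation}
The power $1/p'$ is the one which makes both sides M\"obius invariant. Sharp
inequalities of this type on real hyperbolic spaces, usually written with
Euclidean weights, were proved by Hang, Wang and Yan \cite{HWY} for the
harmonic extension, and by Chen \cite{C} and Gluck \cite{G} for other ranges of
exponents. Limiting cases are treated in \cite{C,CGZ}. The maximizers are the
M\"obius images of the constants. Like Lieb's work \cite{Li} on the
Hardy--Littlewood--Sobolev inequality, these results rest on reflections,
through rearrangement or the methods of moving planes and spheres. Another
approach to such problems, due to Kulikov \cite{Ku}, uses the isoperimetric
inequality, which Kalaj \cite{Ka} has recently established in all noncompact
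symmetric spaces of rank one.

Poisson transforms exist on every symmetric space of noncompact type, and it is
natural to look for the sharp form of (\ref{eq1.1}) in higher rank. Here both
tools are missing. An irreducible space of rank at least two has no reflections
in hypersurfaces, and its isoperimetric regions are not known (see \cite{Hs}).
As far as we know, the problem has been open for every such space. We solve it
for $SL(n,\R)/SO(n)$, which has rank $n-1$, and its boundary $\R P^{n-1}$.

Throughout the paper $n\ge2$, $G=SL(n,\R)$, $dg$ is a Haar measure on $G$, and
$\sigma$ is the rotation invariant probability measure on $S^{n-1}$. The
Poisson kernel is $|g\xi|^{-n}$, and the Poisson transform of
$f\in L^p(S^{n-1})$ is
\[
(Pf)(g)=\int_{S^{n-1}}|g\xi|^{-n/p'}f(\xi)\,d\sigma(\xi)\quad\text{for }g\in G.
\]
This is a function on the symmetric space $SO(n)\backslash G$, and it depends
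only on the even part of $f$. When $n=2$ we recover the transform in
(\ref{eq1.1}). Let $\varphi=P1$ be the spherical function. We will see in
Proposition \ref{prop2.1} that $\varphi\in L^q(G)$, for finite $q$, exactly
when
\begin{equation}\label{eq1.2}
(n-1)\max\{p,p'\}<q<\infty.
\end{equation}
Our main result covers this whole range (see Section \ref{sec4}).

\begin{theorem}\label{thm1.1}
Assume $1<p<\infty$ and $q$ satisfies (\ref{eq1.2}). Then for every
$f\in L^p(S^{n-1})$,
\begin{equation}\label{eq1.3}
\|Pf\|_{L^q(G)}\le\|\varphi\|_{L^q(G)}\|f\|_{L^p(S^{n-1})}.
\end{equation}
Equality holds exactly for the functions $f(\xi)=c|g_0\xi|^{-n/p}$, where $c$
is a constant and $g_0\in G$.
\end{theorem}

Up to a constant factor, a nonnegative critical function of the quotient
$\|Pf\|_{L^q}/\|f\|_{L^p}$ solves
\begin{equation}\label{eq1.4}
f(\xi)^{p-1}=\int_G|g\xi|^{-n/p'}(Pf)(g)^{q-1}\,dg.
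\end{equation}
This equation has no bounded solutions besides the maximizers (see Sections
\ref{sec5} and \ref{sec6}).

\begin{theorem}\label{thm1.2}
Assume $1<p<\infty$ and $q$ satisfies (\ref{eq1.2}). If
$f\in L^\infty(S^{n-1})$ is a nonzero nonnegative solution of (\ref{eq1.4}),
then for some $g_0\in G$,
\[
f(\xi)=\|\varphi\|_{L^q(G)}^{-\frac q{q-p}}\,|g_0\xi|^{-n/p}.
\]
\end{theorem}

Theorem \ref{thm1.1} comes from an affine isoperimetric inequality. Let
\[
\mathcal F_n=\left\{\Phi\in C^n([0,\infty)):\ \Phi^{(j)}(0)=0\text{ for }
0\le j<n,\ \Phi^{(n)}\ge0\right\}.
\]
For $\Phi\in\mathcal F_n$ all of $\Phi,\Phi',\dots,\Phi^{(n)}$ are nonnegative,
and we put $\Phi(\infty)=\sup\Phi$. Under (\ref{eq1.2}) we have
$q>2(n-1)\ge n$, so $u^q$ belongs to $\mathcal F_n$.

\begin{theorem}\label{thm1.3}
Let $\Phi\in\mathcal F_n$ and let $\psi:(0,\infty)\to[0,\infty)$ be
nonincreasing. If $K\subset\R^n$ has finite measure and $K^*$ is the ball
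centered at the origin with the same measure, then
\[
\int_G\Phi\left(\int_K\psi(|gx|)\,dx\right)dg\le
\int_G\Phi\left(\int_{K^*}\psi(|gx|)\,dx\right)dg.
\]
\end{theorem}

If $\Phi(u)=u^q$ with $q$ an integer, one may expand the power and deduce
Theorem \ref{thm1.3} from Steiner symmetrization and the rearrangement
inequality of Rogers \cite{R} and Brascamp, Lieb and Luttinger \cite{BLL}. The
difficulty is to do without this expansion. A similar integrality restriction
occurs in \cite{APPS}. We overcome it by the following fact (see Section
\ref{sec3}).

\begin{proposition}\label{prop1.1}
Let $(\Omega,m)$ be a $\sigma$-finite measure space, and let
$z:\Omega\to\R^n$ and $H:\Omega\times\R\to[0,\infty)$ be measurable. Assume
each $H(\omega,\cdot)$ is continuous, even, and nonincreasing on $[0,\infty)$.
Put
\[
U(x)=\int_\Omega H(\omega,x\cdot z(\omega))\,dm(\omega)\quad\text{for }x\in\R^n.
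\]
Then for $\Phi\in\mathcal F_n$ and $\varepsilon\ge0$ the function
\[
t\mapsto\int_{\R^{n-1}}e^{-\varepsilon|v|^2}\Phi(U(v,t))\,dv
\]
is nonincreasing on $[0,\infty)$.
\end{proposition}

For integer powers this follows from Anderson's theorem \cite{A}. That theorem
does not apply in general, since the superlevel sets of $U$ need not be convex.
For noninteger powers of sums of Gaussians, Bennett, Carbery and Tao \cite{BCT}
obtained a related weighted monotonicity under a smallness assumption. We prove
Proposition \ref{prop1.1} by writing minus the derivative in $t$ as the
integral of a nonnegative function over $(\R^{n-1})^3$. The identity we use is
a form of Tarasov's dimension shift for Feynman integrals \cite{T}. Two extra
dimensions play a similar role in the work of Bezdek and Connelly \cite{BC} on
the Kneser--Poulsen conjecture. Our method does not treat the other boundaries
of $SL(n,\R)/SO(n)$, such as the full flag manifold.

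Section \ref{sec2} contains the integration formulas we need and the
integrability of $\varphi$. In Section \ref{sec3} we prove Proposition
\ref{prop1.1} together with a remainder term. In Section \ref{sec4} we combine
it with the sliding of intervals from \cite{R,BLL} to obtain Theorems
\ref{thm1.3} and \ref{thm1.1}. In Section \ref{sec5} we show that bounded
solutions of (\ref{eq1.4}) are Lipschitz. In Section \ref{sec6} we classify
them by testing the equation against an infinitesimal Steiner symmetrization,
in the spirit of Brock \cite{Br} and of Milman, Shabelman and Yehudayoff
\cite{MSY}.

\section{Basic properties of the Poisson transform}\label{sec2}

We write $\alpha=n/p'\in(0,n)$, $\omega_n$ for the volume of the unit ball
$B_1\subset\R^n$, and $|g|$ for the Hilbert--Schmidt norm of a matrix $g$. The
following facts are immediate.

\begin{itemize}
\item $\int|g\xi|^{-n}d\sigma=|g^{-1}B_1|/\omega_n=1$. By H\"older's
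inequality,
\begin{equation}\label{eq2.1}
|(Pf)(g)|\le\|f\|_{L^p(S^{n-1})}.
\end{equation}
In particular $0<\varphi\le\varphi(I)=1$.

\item $Pf$ is smooth, and $P(f\circ k)(g)=(Pf)(gk^{-1})$ for $k\in SO(n)$.

\item For $f\ge0$ let $K_f=\{r\xi:\xi\in S^{n-1},\ 0\le r<f(\xi)^{p/n}\}$. In
polar coordinates we find
\begin{equation}\label{eq2.2}
|K_f|=\omega_n\|f\|_{L^p(S^{n-1})}^p,\qquad
(Pf)(g)=\frac1{p\omega_n}\int_{K_f}|gx|^{-\alpha}dx.
\end{equation}

\item If $f(\xi)=|g_0\xi|^{-n/p}$, then $K_f=g_0^{-1}B_1$. Hence
\begin{equation}\label{eq2.3}
\|f\|_{L^p(S^{n-1})}=1,\qquad (Pf)(g)=\varphi(gg_0^{-1}).
\end{equation}
\end{itemize}

The group $G$ is unimodular, and we use two standard formulas for $dg$ (see
\cite[Chapter I, \S5]{H}). If $F\ge0$ is invariant under $SO(n)$ on both sides,
then
\begin{equation}\label{eq2.4}
\int_GF\,dg=c\int_{\substack{h_1>\dots>h_n\\ h_1+\dots+h_n=0}}
F\left(\diag(e^{h_1},\dots,e^{h_n})\right)\prod_{i<j}\sinh(h_i-h_j)\,dh.
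\end{equation}
Next we write points of $\R^n$ as $(y,r)\in\R^{n-1}\times\R$. Let
$n_v(y,r)=(y,r+v\cdot y)$ for $v\in\R^{n-1}$, and let $L$ be the set of block
diagonal matrices $l=\diag(B,a)\in G$ with $a>0$. By the Iwasawa decomposition
there is a Radon measure $\nu$ on $L$ such that
\begin{equation}\label{eq2.5}
\int_GF\,dg=\int_L\int_{\R^{n-1}}F(l\,n_v)\,dv\,d\nu(l)
\end{equation}
whenever $F\ge0$ is invariant under $SO(n)$ on the left. Note that
\begin{equation}\label{eq2.6}
|l\,n_v(y,r)|^2=|By|^2+a^2(r+v\cdot y)^2,\qquad |l\,n_v|^2=|l|^2+a^2|v|^2.
\end{equation}

\begin{proposition}\label{prop2.1}
We have
\begin{equation}\label{eq2.7}
\varphi(g)=\frac{\Gamma(\frac n2)}{\Gamma(\frac\alpha2)\Gamma(\frac{n-\alpha}2)}
\int_0^\infty\tau^{\frac\alpha2-1}\det(I+\tau g^Tg)^{-1/2}\,d\tau,
\end{equation}
and $\varphi(g)\to0$ as $|g|\to\infty$. For $0<q<\infty$, $\varphi\in L^q(G)$
if and only if (\ref{eq1.2}) holds.
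\end{proposition}

\begin{proof}
The function $\varphi$ is a constant multiple of
$\int_{\R^n}|gx|^{-\alpha}e^{-|x|^2}dx$. Insert
\begin{equation}\label{eq2.8}
|x|^{-\alpha}=\frac1{\Gamma(\alpha/2)}\int_0^\infty
\tau^{\frac\alpha2-1}e^{-\tau|x|^2}d\tau
\end{equation}
and integrate in $x$. This gives (\ref{eq2.7}), the constant being fixed by
$\varphi(I)=1$.

Let $g=\diag(e^{h_1},\dots,e^{h_n})$ with $h$ as in (\ref{eq2.4}). Substituting
$\tau=e^{-2s}$, we see that $\varphi(g)$ is comparable to
$\int_\R e^{-\theta(s)}ds$, where
\[
\theta(s)=\alpha s+\sum_{i=1}^n(h_i-s)^+.
\]
This function is convex, with slope $\alpha-n<0$ for $s<h_n$ and slope
$\alpha>0$ for $s>h_1$. So with $\Lambda=\min\theta$,
\[
c\,e^{-\Lambda}\le\varphi(g)\le C(1+h_1-h_n)e^{-\Lambda}.
\]
The minimum is attained at $s=h_{j+1}$, $j=\lfloor\alpha\rfloor$. Put
$d_k=h_k-h_{k+1}$. Summation by parts and $\sum h_i=0$ give
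\[
\Lambda=h_1+\dots+h_j+(\alpha-j)h_{j+1}
=\sum_{k=1}^{n-1}\min\left\{\frac kp,\frac{n-k}{p'}\right\}d_k.
\]
Thus $\varphi$ vanishes at infinity. The density in (\ref{eq2.4}) is at most
$\exp\left(\sum_kk(n-k)d_k\right)$, and it is comparable to this quantity when
all $d_k\ge1$. Therefore $\varphi\in L^q(G)$ if and only if $q>p(n-k)$ and
$q>p'k$ for all $1\le k\le n-1$, which is (\ref{eq1.2}).
\end{proof}

\begin{corollary}\label{cor2.1}
If $f\in L^p(S^{n-1})$, then $(Pf)(g)\to0$ as $|g|\to\infty$.
\end{corollary}

\begin{proof}
For bounded $f$ we have $|Pf|\le\|f\|_{L^\infty}\varphi$. The general case
follows by density and (\ref{eq2.1}).
\end{proof}

\section{Monotonicity of parallel sections by a dimension shift}\label{sec3}

Let $\mathcal S$ be the space of real symmetric $n\times n$ matrices. The upper
left $(n-1)\times(n-1)$ block of a matrix $A$ is denoted by $A'$. Let $D$ be
the differential operator on $\mathcal S$, of order $n$ and with constant
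coefficients, determined by
\[
D\,e^{-\tr(AS)}=(\det A)\,e^{-\tr(AS)}\quad\text{for all }A\in\mathcal S.
\]
For $t\in\R$ and $V=(v,v_1,v_2)\in(\R^{n-1})^3$ we put
\[
S(t,V)=(v,t)\otimes(v,t)+(v_1,0)\otimes(v_1,0)+(v_2,0)\otimes(v_2,0).
\]
This matrix is positive semidefinite, and $\tr S(t,V)'=|V|^2$.

\begin{proposition}\label{prop3.1}
Let $\varepsilon>0$ and $F(S)=e^{-\varepsilon\tr S'}F_0(S)$, where
$F_0\in C^n(\mathcal S)$ is bounded together with its derivatives up to order
$n$. Then
\begin{equation}\label{eq3.1}
\int_{\R^{n-1}}\partial_t\left[F\big((v,t)\otimes(v,t)\big)\right]dv
=-\frac{2t}{\pi^{n-1}}\int_{(\R^{n-1})^3}(DF)(S(t,V))\,dV.
\end{equation}
\end{proposition}

\begin{proof}
We first check (\ref{eq3.1}) for $F(S)=e^{-\tr(AS)}$, where $A\in\mathcal S$
and $A'$ is positive definite. Completing the square gives
\[
\int_{\R^{n-1}}F\big((v,t)\otimes(v,t)\big)\,dv
=\frac{\pi^{(n-1)/2}}{\sqrt{\det A'}}\exp\left(-t^2\frac{\det A}{\det A'}\right)
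=:E(t).
\]
Each of the integrations in $v_1$ and $v_2$ contributes a factor $E(0)$. Since
$E(0)^2=\pi^{n-1}/\det A'$, both sides of (\ref{eq3.1}) are equal to
$-2t\frac{\det A}{\det A'}E(t)$.

Both sides are holomorphic on the convex open set of complex symmetric $A$ for
which $\operatorname{Re}A'$ is positive definite, so they agree there. Hence
(\ref{eq3.1}) holds when $F_0(S)=e^{i\tr(TS)}$ with $T\in\mathcal S$. By Fourier
inversion and Fubini's theorem it holds for $F_0\in C_c^\infty(\mathcal S)$.
Finally, by cutting off and mollifying, a general $F_0$ can be approximated by
such functions so that the derivatives up to order $n$ converge pointwise and
stay uniformly bounded. Thanks to the Gaussian factor we may pass to the limit
by dominated convergence.
\end{proof}

The useful feature of $D$ is that it never differentiates a function of
$z\cdot Sz$ twice. This leads to the following estimate.

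\begin{proposition}\label{prop3.2}
Let $(\Omega,m)$ be a finite measure space and let $z:\Omega\to\R^n$ be bounded
and measurable. Let $h_\omega\in C^n(\R)$ depend measurably on $\omega$, with
derivatives of order $0,\dots,n$ bounded uniformly in $\omega$. Assume each
$h_\omega$ is nonnegative and nonincreasing on $[0,\infty)$. Define
\[
\widetilde U(S)=\int_\Omega h_\omega(z\cdot Sz)\,dm,\qquad
M(S)=-\int_\Omega h_\omega'(z\cdot Sz)\,z\otimes z\,dm,
\]
and $U(x)=\widetilde U(x\otimes x)$. Then for $\Phi\in\mathcal F_n$,
$\varepsilon>0$ and $t\ge0$,
\begin{multline}\label{eq3.2}
-\int_{\R^{n-1}}e^{-\varepsilon|v|^2}\partial_t\left[\Phi(U(v,t))\right]dv\\
\ge\frac{2t}{\pi^{n-1}}\int_{(\R^{n-1})^3}e^{-\varepsilon|V|^2}
\left(\Phi^{(n)}(\widetilde U)\det M\right)(S(t,V))\,dV\ge0.
\end{multline}
\end{proposition}

\begin{proof}
Extend $\Phi$ to a $C^n$ function on $\R$ and let
$F(S)=e^{-\varepsilon\tr S'}\Phi(\widetilde U(S))$. Fix a positive semidefinite
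$S$. Then $\widetilde U(S)\ge0$ and $M(S)$ is positive semidefinite. By
Proposition \ref{prop3.1} it is enough to prove
\begin{equation}\label{eq3.3}
(DF)(S)\ge e^{-\varepsilon\tr S'}\,\Phi^{(n)}(\widetilde U(S))\det M(S).
\end{equation}
Since $-M$ is the gradient of $\widetilde U$, both sides of (\ref{eq3.3}) are
continuous functions of the $n$-jet of $\widetilde U$ at $S$. This jet is the
integral of a bounded function on $\Omega$ with values in a finite dimensional
space, so it is a limit of finite sums of such values with positive weights. We
may therefore assume
\[
\widetilde U(S)=\sum_{i=n}^Nh_i(z_i\cdot Sz_i),
\]
with each $h_i$ nonnegative and nonincreasing on $[0,\infty)$. Let
$z_1,\dots,z_{n-1}$ be the first $n-1$ coordinate vectors. Then
$F(S)=\gamma(z_1\cdot Sz_1,\dots,z_N\cdot Sz_N)$, where
\[
\gamma(s)=e^{-\varepsilon(s_1+\dots+s_{n-1})}\,
\Phi\left(\sum_{i=n}^Nh_i(s_i)\right).
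\]
For a set $I\subset\{1,\dots,N\}$ with $n$ elements, let $\Delta_I$ be the
determinant of the vectors $z_i$, $i\in I$. The Cauchy--Binet formula reads
\[
\det\left(\sum_{i=1}^N\lambda_i\,z_i\otimes z_i\right)
=\sum_I\Delta_I^2\prod_{i\in I}\lambda_i .
\]
By the chain rule and the definition of $D$, it follows that
\[
DF=\sum_I\Delta_I^2\left(\prod_{i\in I}(-\partial_{s_i})\right)\gamma .
\]
No variable is differentiated twice. So if $J=I\cap\{n,\dots,N\}$ has $j$
elements, then
\[
\left(\prod_{i\in I}(-\partial_{s_i})\right)\gamma
=\varepsilon^{n-j}e^{-\varepsilon\tr S'}\,\Phi^{(j)}(\widetilde U(S))
\prod_{i\in J}\left(-h_i'(z_i\cdot Sz_i)\right)\ge0.
\]
By Cauchy--Binet again, the terms with $j=n$ add up to the right side of
(\ref{eq3.3}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1.1}]
For $\lambda>0$ the set $\{s:H(\omega,s)>\lambda\}$ is an interval
$(-\rho,\rho)$ with $0\le\rho=\rho(\omega,\lambda)\le\infty$. We replace
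$\Omega$ by $\{(\omega,\lambda):\rho>0\}$, $m$ by $dm\,d\lambda$, and $z$ by
$z/\rho$. After this change,
\[
U(x)=m\left(\left\{\omega:(x\cdot z(\omega))^2<1\right\}\right).
\]
Choose sets $\Omega_j\uparrow\Omega$ of finite measure on each of which $z$ is
bounded. Choose also smooth nonincreasing functions $h_j\ge0$, equal to $1$ on
$(-\infty,0]$, which increase to $\chi_{(-\infty,1)}$. Then
$U_j(x)=\int_{\Omega_j}h_j((x\cdot z)^2)\,dm$ increases to $U(x)$. By
Proposition \ref{prop3.2},
\[
\int_{\R^{n-1}}e^{-(\varepsilon+1/j)|v|^2}\Phi(U_j(v,t))\,dv
\]
is nonincreasing in $t\ge0$. Let $j\to\infty$ and use monotone convergence.
\end{proof}

\section{Sharp inequalities by symmetrization}\label{sec4}

The Steiner symmetral of a set $K$ in a direction $e$ is obtained by replacing
the intersection of $K$ with each line parallel to $e$ by the interval of the
same length centered on $e^\perp$. We need two classical facts (see
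\cite{BLL}). Steiner symmetrization does not increase the distance
$|K_1\triangle K_2|$. Moreover, for every bounded measurable $K$ there is a
sequence of sets, each obtained from $K$ by finitely many Steiner
symmetrizations, which converges to $K^*$ in this distance.

\begin{proof}[Proof of Theorem \ref{thm1.3}]
By monotone convergence we may assume that $\psi$ and $K$ are bounded, and it
is enough to prove $J(K)\le J(K^*)$ for
\[
J(K)=\int_Ge^{-\varepsilon|g|^2}\Phi\left(\int_K\psi(|gx|)\,dx\right)dg,
\qquad\varepsilon>0.
\]
The weight $e^{-\varepsilon|g|^2}$ is integrable by (\ref{eq2.4}), so $J$ is
continuous for the distance $|K_1\triangle K_2|$. It is also invariant under
rotations of $K$. By the two facts above, we only have to show that $J$ does
not decrease under Steiner symmetrization in the direction $e_n$, and we may
assume that $K$ is a finite union of boxes with sides parallel to the axes.

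Up to a null set such a $K$ is the member $K^1$ of a family
\[
K^t=\bigcup_{i=1}^NQ_i\times(tc_i-w_i,tc_i+w_i),\qquad w_i>0.
\]
Here any two of the boxes $Q_i\subset\R^{n-1}$ are equal or disjoint, and at
$t=1$ the intervals over the same box have disjoint closures. Let $t$ decrease
from $1$ until, at $t=t_0$, two intervals over the same box touch. If there is
only one interval over each box, put $t_0=0$.

Fix $l=\diag(B,a)\in L$. For $t_0\le t\le1$, (\ref{eq2.6}) gives
\[
\int_{K^t}\psi(|l\,n_vx|)\,dx=\sum_{i=1}^N\int_{Q_i}H_{i,y}(v\cdot y+tc_i)\,dy,
\]
where
\[
H_{i,y}(s)=\int_{-w_i}^{w_i}\psi\left(\sqrt{|By|^2+a^2(s+r)^2}\right)dr.
\]
The function $H_{i,y}$ is continuous, even, and nonincreasing on $[0,\infty)$.
So Proposition \ref{prop1.1} applies, with $z=(y,c_i)$ and with
$\varepsilon a^2$ in place of $\varepsilon$. Multiplying by
$e^{-\varepsilon|l|^2}$ and integrating in $l$, we obtain from (\ref{eq2.5})
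and (\ref{eq2.6}) that
\[
J(K)\le J(K^{t_0}).
\]
If $t_0=0$, then $K^{t_0}$ is the Steiner symmetral of $K$. Otherwise we merge
the intervals which touch. This represents $K^{t_0}$ in the same form with a
smaller $N$, and $K^{t_0}$ has the same Steiner symmetral as $K$. Induction on
$N$ completes the proof.
\end{proof}

The freedom in the choice of $\Phi$ also settles the case of equality. As in
the theory of coherent states (see \cite{F}), the point is that a maximizer
must give equality in the pointwise bound (\ref{eq2.1}).

\begin{proof}[Proof of Theorem \ref{thm1.1}]
We may assume $\|f\|_{L^p(S^{n-1})}=1$. Let $u=P|f|$, so that $|Pf|\le u\le1$.
By (\ref{eq2.2}) we have $K_{|f|}^*=B_1$. Theorem \ref{thm1.3} with
$\psi(r)=r^{-\alpha}/(p\omega_n)$ gives
\begin{equation}\label{eq4.1}
\int_G\Phi(u)\,dg\le\int_G\Phi(\varphi)\,dg\quad\text{for all }
\Phi\in\mathcal F_n.
\end{equation}
The choice $\Phi(s)=s^q$ proves (\ref{eq1.3}). By (\ref{eq2.3}), the functions
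$c|g_0\xi|^{-n/p}$ give equality.

Conversely, assume equality holds in (\ref{eq1.3}). Then $|Pf|=u$ and
$\int_Gu^q=\int_G\varphi^q<\infty$. Let $\beta>q$. For small $\delta>0$ the
$n$-th derivative of $s^q-\delta s^\beta$ is nonnegative on $[0,1]$, so this
function agrees on $[0,1]$ with a member of $\mathcal F_n$. Using that member
in (\ref{eq4.1}) we get
\[
\|u\|_{L^\beta(G)}\ge\|\varphi\|_{L^\beta(G)}.
\]
Both functions lie in $L^q(G)\cap L^\infty(G)$, so letting $\beta\to\infty$
gives $\sup u\ge\sup\varphi=1$. By Corollary \ref{cor2.1} there is $g_0\in G$
with $|(Pf)(g_0)|=u(g_0)=1$. Thus equality holds in H\"older's inequality
(\ref{eq2.1}), and $f(\xi)=c|g_0\xi|^{-n/p}$ for a constant $c$.
\end{proof}

\section{Regularity of bounded critical functions}\label{sec5}

To classify the solutions of (\ref{eq1.4}) we need to know that
$\partial K_f$ has finite area. This will follow from the rotation invariance
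of the equation. Given a solution $f$, we write $u=Pf$ and
\[
W(x)=\int_G|gx|^{-\alpha}u(g)^{q-1}\,dg\quad\text{for }x\in\R^n\setminus\{0\}.
\]

\begin{proposition}\label{prop5.1}
Let $f$ be as in Theorem \ref{thm1.2}. After a change on a null set, $f$ is
positive and Lipschitz. The set $K_f$ is bounded and open,
$\mathcal H^{n-1}(\partial K_f)<\infty$, and $W=1$ on $\partial K_f$.
\end{proposition}

\begin{proof}
The functions $\varphi(g)$ and $|g|$ are invariant under $SO(n)$ on the right.
Hence $\int_{|g|>R}|g\xi|^{-\alpha}\varphi^{q-1}dg$ does not depend on
$\xi\in S^{n-1}$, and averaging over $\xi$ gives
\begin{equation}\label{eq5.1}
\int_{|g|>R}|g\xi|^{-\alpha}\varphi^{q-1}\,dg=\int_{|g|>R}\varphi^q\,dg=:\eta(R).
\end{equation}
By Proposition \ref{prop2.1}, $\eta(R)\to0$ as $R\to\infty$. Since
$0<u\le\|f\|_{L^\infty}\varphi$, the integral defining $W$ converges uniformly
on $S^{n-1}$. So $W$ is continuous and positive, and we may assume
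$f=W^{1/(p-1)}$ everywhere on $S^{n-1}$.

For $k\in SO(n)$ let $\delta(k)=\|f\circ k-f\|_{L^\infty}$. We have
\[
W(k\xi)-W(\xi)=\int_G|g\xi|^{-\alpha}\left(u(gk^{-1})^{q-1}-u(g)^{q-1}\right)dg.
\]
As $u$ is smooth, the difference in parentheses is at most $C_R|k-I|$ in
absolute value when $|g|\le R$. As $u(gk^{-1})=P(f\circ k)(g)$, it is at most
$C\delta(k)\varphi(g)^{q-1}$ for all $g$. Since $W$ is bounded above and away
from zero on $S^{n-1}$, (\ref{eq5.1}) yields
\[
\delta(k)\le C\|W\circ k-W\|_{L^\infty(S^{n-1})}\le C_R|k-I|+C\eta(R)\delta(k),
\]
with $C$ independent of $R$ and $k$. For $R$ large the last term can be
absorbed. Thus $f$ is Lipschitz.

The boundary of $K_f$ is the image of $S^{n-1}$ under the Lipschitz map
$\xi\mapsto f(\xi)^{p/n}\xi$, so it has finite area. Finally, $W$ is
homogeneous of degree $-\alpha$ and $\alpha p/n=p-1$. Hence
$W(f(\xi)^{p/n}\xi)=f(\xi)^{1-p}W(\xi)=1$.
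\end{proof}

\section{Classification of bounded critical functions}\label{sec6}

By a reflection in the direction $e$ we mean a linear map of $\R^n$ which sends
$e$ to $-e$ and fixes a hyperplane pointwise. It need not be orthogonal. The
remainder term in Proposition \ref{prop3.2} produces such symmetries.

\begin{proposition}\label{prop6.1}
Let $f$ be as in Theorem \ref{thm1.2}. For every $e\in S^{n-1}$ there is a
reflection in the direction $e$ which preserves $K_f$ up to a null set.
\end{proposition}

\begin{proof}
Equation (\ref{eq1.4}) is rotation invariant, so we may assume $e=e_n$. Write
$K=K_f$. For $x=(y,r)\in K$, let $x^\pm=(y,c\pm w)\in\partial K$ be the
endpoints of the largest vertical open segment in $K$ which contains $x$. This
defines bounded Borel functions $c$ and $w>0$ on $K$. Put
\[
z(x)=(y,c(x)),\qquad dm=\frac{dx}{2w(x)}.
\]
The total mass $m(K)$ is the integral in $y$ of the number of such segments
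over $y$. By the area formula it is at most $\mathcal H^{n-1}(\partial K)$,
which is finite by Proposition \ref{prop5.1}.

Let $d\mu=\left(p\omega_n\Gamma(\alpha/2)\right)^{-1}\tau^{\alpha/2-1}d\tau$.
For $j\ge2$ define
\begin{gather*}
\psi_j(x)=\int_{1/j}^je^{-\tau|x|^2}d\mu(\tau),\qquad
u_j(g)=\int_K\psi_j(gx)\,dx,\\
\dot u_j(g)=\int_Kc(x)\left(\psi_j(gx^+)-\psi_j(gx^-)\right)dm(x).
\end{gather*}
By (\ref{eq2.8}) and (\ref{eq2.2}), $\psi_j$ increases to
$\psi(x)=|x|^{-\alpha}/(p\omega_n)$ and $u_j$ increases to $u$. We will
estimate
\[
I_j=-q\int_L\int_{\R^{n-1}}e^{-|v|^2/j}\,(u_j^{q-1}\dot u_j)(l\,n_v)\,dv\,d\nu(l)
\]
in two ways.

First we use the equation. Since $W(x^\pm)=1$,
\[
\int_G\int_Ku(g)^{q-1}|c|\left(\psi(gx^+)+\psi(gx^-)\right)dm\,dg
=\frac2{p\omega_n}\int_K|c|\,dm<\infty.
\]
So (\ref{eq2.5}) and dominated convergence give
\begin{equation}\label{eq6.1}
\lim_{j\to\infty}I_j=-\frac q{p\omega_n}\int_Kc\left(W(x^+)-W(x^-)\right)dm=0.
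\end{equation}

Next we fix $l=\diag(B,a)$ and apply Proposition \ref{prop3.2} on
$K\times[1/j,j]$, with the measure $m\times\mu$, the vectors $z(x)$, and
\begin{align*}
h_{x,\tau}(s)&=e^{-\tau|By|^2}\int_{-w}^we^{-\tau a^2(\sqrt s+r)^2}dr\\
&=e^{-\tau|By|^2-\tau a^2s}\int_{-w}^we^{-\tau a^2r^2}\cosh(2\tau a^2r\sqrt s)\,dr.
\end{align*}
These are entire functions of $s$, uniformly bounded on the half strip
$\operatorname{Re}s\ge-2$, $|\operatorname{Im}s|\le1$. We multiply them by a
smooth cutoff equal to $1$ near $[0,\infty)$ and to $0$ on $(-\infty,-1]$. By
Cauchy's estimates they then satisfy the bounds required in Proposition
\ref{prop3.2}. Moreover
\begin{equation}\label{eq6.2}
h_{x,\tau}'(s)=-e^{-\tau|By|^2-\tau a^2(s+w^2)}\,
\frac{\sinh(2\tau a^2w\sqrt s)}{\sqrt s}<0\quad\text{for }s\ge0,
\end{equation}
the quotient being understood as a limit at $s=0$. Denote the resulting
functions by $\widetilde U_j$, $M_j$ and $U_j$. By (\ref{eq2.6}),
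\[
U_j(v,t)=\int_K\int_{-w}^w\psi_j\big(l\,n_v(y,tc+r)\big)\,dr\,dm,
\]
and so $U_j(v,1)=u_j(l\,n_v)$ and $\partial_tU_j(v,1)=\dot u_j(l\,n_v)$.

Take $\Phi(s)=s^q$, $\varepsilon=1/j$ and $t=1$ in (\ref{eq3.2}). On positive
semidefinite matrices both $\widetilde U_j$ and $M_j$ increase with $j$, and
$\Phi^{(n)}$ is increasing because $q>n$. Integrating in $l$, we obtain for
every $j\ge2$
\[
I_j\ge\frac2{\pi^{n-1}}\int_L\int_{(\R^{n-1})^3}e^{-|V|^2/2}
\left(\Phi^{(n)}(\widetilde U_2)\det M_2\right)(S(1,V))\,dV\,d\nu(l).
\]
By (\ref{eq6.1}) the right side is zero. Since $\widetilde U_2>0$, the matrix
$M_2(S(1,V))$ is singular for some $l$ and $V$. If $\zeta\ne0$ is in its
kernel, then (\ref{eq6.2}) shows that $\zeta\cdot z(x)=0$ for almost every
$x\in K$. We have $\zeta_n\ne0$, because $K$ has positive measure. So there is
$b\in\R^{n-1}$ such that $c(x)=b\cdot y$ for almost every $x\in K$. The
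reflection $(y,r)\mapsto(y,2b\cdot y-r)$ preserves measure and maps almost
every point of $K$ into $K$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Choose $g_0\in G$ so that $K=g_0K_f$ satisfies $\int_Kx\otimes x\,dx=\lambda I$
for some $\lambda>0$. A linear map $T$ which preserves $K$ up to a null set has
$|\det T|=1$ and $\lambda TT^T=\lambda I$, so it is orthogonal. By Proposition
\ref{prop6.1}, $K$ is preserved by a reflection in each direction. These are
therefore all the orthogonal reflections, and they generate $O(n)$. Since $K$
is star shaped with a continuous radial function, it is a ball centered at the
origin. This means that $f(\xi)=c|g_0\xi|^{-n/p}$ for some $c>0$.

Multiplying (\ref{eq1.4}) by $f$ and integrating gives
$\|f\|_{L^p}^p=\|Pf\|_{L^q}^q$. By (\ref{eq2.3}) this reads
$c^p=c^q\|\varphi\|_{L^q(G)}^q$, which determines $c$.
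\end{proof}

\end{document}
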